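\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cM{{\mathcal M}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\aff{aff}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Tri{Tri}
\DeclareMathOperator\Loc{Loc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Sliding points or how to list triangulations without flips]
{Sliding points or how to list\\ triangulations without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
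\subjclass[2020]{52B55 (52C22, 52C40)}
\keywords{triangulations of point configurations, zonotopal tilings,
oriented matroids, polynomial delay}

\begin{document}

\begin{abstract}
  All fine tilings of any zonotope, regular or not, can be listed with delay and space polynomial in the size
  of the input and of a single tiling, although their flip graph may be disconnected.  More generally, the
  triangulations of any point configuration with an inseparable pair of points are classified in terms of the
  triangulations of a configuration with one point less.  The same principle lists the single element
  extensions of any oriented matroid with polynomial delay, and it generates the oriented matroids of fixed
  rank up to isomorphism in polynomial time per class.  Free sums are among the applications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
How hard is it to write down all triangulations of a point configuration?  As there may be very many of them,
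the relevant measure is the time spent per triangulation.  The \emph{delay} of a listing algorithm is the
longest time which passes before the first output, between two outputs, or after the last one.  Background
on triangulations can be found in~\cite{DRS}.

The regular triangulations can be listed efficiently by reverse search along flips \cite{AF,IMTI}; see
\cite{JJK} for a parallel version.  Flips also suffice for all triangulations wherever the flip graph is
connected, for instance in the plane or for cyclic polytopes~\cite{Rambau97}.  Santos~\cite{Santos00} showed
that connectivity fails in general, and Liu~\cite{Liu} showed that it fails already for the fine tilings of a
three-dimensional zonotope.  The methods which do reach all triangulations assemble them simplex by simplex,
and they pay for partial triangulations which cannot be completed.  This applies to the clique enumeration
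of~\cite{IMTI} and to the recent algorithm of Rambau~\cite{Rambau26}, which is very fast in practice but has
no output-polynomial guarantee.  Similarly, oriented matroids are generated by a backtracking search for single
element extensions \cite{FF,MP}, for which we know of no polynomial bound.  Dead ends are hard to recognize
there, since it is NP-complete to decide whether a partial chirotope can be completed~\cite{Tsch}.

Assarf, Joswig and Pfeifle~\cite{AJP} took another route for free sums.  They build all triangulations from
those of smaller configurations, with the help of an order which records how rays stab the simplices.  Here we
use an order of this kind to remove the dead ends altogether, for a class of configurations which includes
examples with disconnected flip graphs.

Two points $p$ and $q$ are \emph{inseparable} if no hyperplane spanned by the other points tells them apart.
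Sliding $p$ onto $q$ then maps triangulations to triangulations.  Theorem~\ref{thm:fiber} shows that this map is
surjective and that each fiber is the lattice of closed sets of an explicit digraph.  Call a configuration
\emph{dismantlable} if it can be reduced to dimension zero by such slides and by undoing pyramids and
suspensions.  By our first main result (Theorem~\ref{thm:list}) the triangulations of a dismantlable
configuration can be listed with delay and space polynomial in the input size and the size of a largest
triangulation.  The dimension is part of the input, and general position is not assumed.  Since all Lawrence
polytopes are dismantlable, this solves the listing problem for the fine tilings of arbitrary zonotopes
(Corollary~\ref{cor:zonotope}).

Our second main result (Theorem~\ref{thm:extensions}) does not need coordinates.  The single element
extensions of any oriented matroid can be listed with delay and space polynomial in the size of its list of
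cocircuits.  As a consequence, the oriented matroids of any fixed rank can be generated up to isomorphism in
polynomial time per class (Corollary~\ref{cor:classes}).  To our knowledge all these bounds are new for
zonotopes and for oriented matroids.  We do \emph{not} solve the listing problem for arbitrary point
configurations; Section~\ref{sec:further} says what is missing.

The structure behind the algorithms has close precedents.  For cyclic polytopes the sliding map is due to
Rambau~\cite{Rambau97}, and its fibers were described by Rambau and Santos \cite[Lemma~4.7]{RS} and by
Williams~\cite{Williams}.  Inseparable pairs and lexicographic extensions occur in Santos' theory of
triangulations of oriented matroids~\cite{Santos02}, and splitting a vertex is used in~\cite{PPS} to produce
many regular triangulations.  Sturmfels and Ziegler~\cite{SZ} describe extensions by order ideals in the graph
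of an oriented matroid program, in order to study the topology of extension spaces;
Proposition~\ref{prop:localization} is a version of that description.  Directed cycles are the obstacle in
their work.  The point of this paper is that directed cycles, and degeneracies, do no harm to listing.

Here is the plan.  Section~\ref{sec:toolbox} collects a criterion for triangulations and two facts on listing.
Section~\ref{sec:sliding} classifies the triangulations of a configuration with an inseparable pair, and
Section~\ref{sec:listing} turns this into an algorithm.  Section~\ref{sec:om} treats oriented matroids.
Zonotopes and free sums are the topic of Section~\ref{sec:applications}.  We end with open questions.

\section{Toolbox}\label{sec:toolbox}

\subsection{Triangulations as chains}
A \emph{point configuration} $A$ is a finite family of labeled points, where repetitions are allowed.  Let $d$
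be the dimension of $\aff A$.  We use homogeneous coordinates in $\RR^{d+1}$ and write $\chi(a_0,\dots,a_d)$
for the sign of the determinant.  A \emph{simplex} is an affinely independent subset of $A$.  We identify a
triangulation with its set of $d$-simplices; it does not have to use all points.  The set of all
triangulations is $\Tri(A)$.

Assume $d\ge1$.  A \emph{chain} is an element of the exterior algebra over the integers generated by the
labels.  The boundary operator $\partial$ is the antiderivation with $\partial a=1$ for each label $a$.  For a
$d$-simplex $\sigma$ we set $[\sigma]=a_0\wedge\dots\wedge a_d$, with the vertices ordered such that
$\chi(a_0,\dots,a_d)=+1$.  A chain $c=\sum_\sigma m_\sigma[\sigma]$ with all $m_\sigma\ge0$ is
\emph{positive}, and its volume is $\vol c=\sum_\sigma m_\sigma\vol\conv\sigma$.  A set $\triangle$ of
$d$-simplices has the positive chain $c(\triangle)=\sum_{\sigma\in\triangle}[\sigma]$.  Finally, a chain is
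\emph{peripheral} if the points of each of its monomials lie in a proper face of $\conv A$.  The boundary of a
peripheral chain is peripheral.

\begin{lemma}\label{lem:criterion}
  Let $c$ be a positive chain such that $\partial c$ is peripheral.  Then the \emph{degree}
  $\vol c/\vol\conv A$ is an integer.  The chains of the triangulations of $A$ are precisely the positive
  chains with peripheral boundary and degree one.
\end{lemma}
\begin{proof}
  Count, with multiplicities, the simplices of $c$ which cover a generic point of $\conv A$.  When the point
  crosses a hyperplane in the interior of $\conv A$, the count changes by a signed sum of coefficients of
  $\partial c$ at monomials spanning that hyperplane.  These coefficients vanish.  So the count is constant,
  and it equals the degree.

  The second claim restates the following standard criterion; see \cite[Section~4.5]{DRS} and \cite{DHSS}.
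  A set of $d$-simplices is a triangulation if and only if some generic point is covered exactly once, and
  each facet of one of the simplices either lies in the boundary of $\conv A$ or is also a facet of a simplex
  on the opposite side.
\end{proof}

\subsection{Closed sets and towers}
A set of nodes of a digraph is \emph{closed} if no arc leaves it.  The closed sets form a distributive lattice
which contains the empty set.  The next two lemmas are folklore.

\begin{lemma}\label{lem:closed}
  The closed sets of a digraph can be listed with polynomial delay and in polynomial space.
\end{lemma}
\begin{proof}
  Maintain two disjoint sets $I$ and $O$, initially empty, such that no arc leaves $I$ and no arc enters $O$.
  If they cover all nodes, output $I$.  Otherwise pick a node $v\notin I\cup O$ and branch: either add to $I$
  all nodes reachable from $v$, or add to $O$ all nodes from which $v$ is reachable.  Both choices preserve the
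  invariant.  The leaves of this binary tree are the closed sets, each occurring once, and its depth is at most
  the number of nodes.
\end{proof}

\begin{lemma}\label{lem:tower}
  Let $X_m\to X_{m-1}\to\dots\to X_0$ be surjections of finite sets.  Suppose that $X_0$ can be listed with
  delay $\tau_0$, and that the fiber of each map over any given element can be listed with delay $\tau$.  Then
  $X_m$ can be listed with delay $\tau_0+O(m\tau)$, by keeping one listing process per level in memory.
\end{lemma}
\begin{proof}
  Traverse the forest defined by the maps depth first.  By surjectivity all leaves lie in $X_m$.  Hence the
  way from one leaf to the next goes up at most $m$ levels and then straight down.
\end{proof}

\section{Sliding one point onto another}\label{sec:sliding}
\noindent
In this section $A$ has dimension $d\ge1$.  We fix two labels $p\ne q$, and we set $A'=A\setminus\{p\}$ and
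$B=A\setminus\{p,q\}$.

\begin{definition}[inseparable pair]
  The points $p$ and $q$ are \emph{inseparable} if $\aff A'=\aff A$ and
  \begin{equation}\label{eq:inseparable}
    \chi(p,F)\ =\ \chi(q,F)\qquad\text{for every $d$-tuple $F$ of points in $B$}\enspace.
  \end{equation}
\end{definition}

We assume from now on that this is the case.  Then $A\setminus\{q\}$ also spans $\aff A$.

\subsection{Sliding maps triangulations to triangulations}
Let $\varphi$ be the homomorphism of exterior algebras which sends $p$ to $q$ and fixes the other labels.  It
commutes with $\partial$.  It annihilates the simplices which contain both $p$ and $q$, and
by~\eqref{eq:inseparable} it maps positive chains of $A$ to positive chains of $A'$.

\begin{lemma}\label{lem:degree}
  If $c$ is a positive chain of $A$ with peripheral boundary, then $\varphi(c)$ is such a chain of $A'$, and
  the two degrees agree.
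\end{lemma}
\begin{proof}
  Each monomial $\tau$ of $\partial c$ spans a supporting hyperplane of $A$.  If $p\notin\tau$, that
  hyperplane also supports $A'$.  If $p,q\in\tau$, then $\varphi(\tau)=0$.  Otherwise $\tau=R\cup\{p\}$ with
  $R\subseteq B$.  The signs $\chi(b,p,R)$ for $b\in B$ are not all zero, and no two of them are opposite.
  They agree with the signs $\chi(b,q,R)$, and so $R\cup\{q\}$ spans a supporting hyperplane of $A'$.  Thus
  $\partial\varphi(c)$ is peripheral.

  Let $A_t$ arise from $A$ by moving $p$ to $p_t=tp+(1-t)q$.  For tuples $F$ and $R$ in $B$ we have
  \[
    \det(p_t,F)=t\det(p,F)+(1-t)\det(q,F)\,,\qquad \det(p_t,q,R)=t\det(p,q,R)\enspace.
  \]
  Hence $A_t$ has the same $\chi$ as $A$ for $0<t\le1$, and $c$ is a positive chain of $A_t$ with peripheral
  boundary.  The ratio $\vol c/\vol\conv A_t$, with both volumes measured in $A_t$, is continuous on $[0,1]$.
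  By Lemma~\ref{lem:criterion} it is an integer for $t>0$, so it is constant.  Its value at $t=0$ is the
  degree of $\varphi(c)$.
\end{proof}

By Lemma~\ref{lem:criterion} we obtain the \emph{sliding map} $\varphi\colon\Tri(A)\to\Tri(A')$.

\subsection{The stabbing digraph}
Fix $\triangle'\in\Tri(A')$, and let
\[
  L\ =\ \{F\subseteq B \mid F\cup\{q\}\in\triangle'\}
\]
be the set of facets of the link of $q$.  It is empty if $\triangle'$ does not use $q$.  A \emph{ridge} is a set
$R=F\setminus\{b\}$ with $b\in F\in L$.  It spans the hyperplane $H_R=\aff(R\cup\{q\})$ together with $q$, and
\emph{the side of $F$} is the open halfspace of $H_R$ which contains $b$.  An \emph{inner} ridge lies in two
members of $L$, whose sides are opposite.  An \emph{outer} ridge lies in just one, and then $H_R$ supports~$A'$.

\begin{definition}[stabbing digraph]
  The digraph $G(\triangle')$ has the node set $L$.  If $F$ and $F'$ share the ridge $R$, there is an arc
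  $F\to F'$ unless $p$ lies on the side of $F$.
\end{definition}

So the arcs point in the direction from $q$ to $p$, and there are arcs both ways if $p\in H_R$.  This is a local
relative of the stabbing order in~\cite{AJP}.  It may have directed cycles.

\begin{construction}\label{cons:lift}
  For a closed set $I\subseteq L$ let $W(I)$ consist of
  \begin{enumerate}
  \item the inner ridges which lie in exactly one member of $I$,
  \item the outer ridges $R\subset F$ with $F\in I$ and $p$ on the side of $F$, and
  \item the outer ridges $R\subset F$ with $F\notin I$ and $p$ strictly on the other side.
  \end{enumerate}
  Then we define
  \begin{align*}
    \triangle_I\ =\ &\{\sigma\in\triangle'\mid q\notin\sigma\}\ \cup\ \{F\cup\{p\}\mid F\in I\}\\
      &\cup\ \{F\cup\{q\}\mid F\in L\setminus I\}\ \cup\ \{R\cup\{p,q\}\mid R\in W(I)\}\enspace.
  \end{align*}
\end{construction}

All these sets are $d$-simplices.  For a ridge of the first kind this holds because $I$ is closed, which puts
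$p$ on the side of the member of $I$.

\subsection{Every closed set yields a triangulation}
\begin{proposition}\label{prop:sufficient}
  If $I$ is closed, then $\triangle_I$ is a triangulation of $A$ with $\varphi(\triangle_I)=\triangle'$.
\end{proposition}
\begin{proof}
  We begin with $I=\emptyset$.  Recall that adding to $\triangle'$ the cones from $p$ over all boundary facets
  which $p$ lies strictly beyond gives a triangulation of $A$; this is \emph{placing}
  \cite[Section~4.3.1]{DRS}.  By~\eqref{eq:inseparable} the point $p$ is not beyond any boundary facet contained
  in $B$.  The other boundary facets are the sets $R\cup\{q\}$ for outer ridges $R$.  Hence placing produces
  $\triangle_\emptyset$.

  Now let $I$ be any closed set.  For $F\in L$ define the signed monomial $[F]$ by
  $q\wedge[F]=[F\cup\{q\}]$.  Then also $p\wedge[F]=[F\cup\{p\}]$.  With $\ell=\sum_{F\in I}[F]$ we get
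  \begin{equation}\label{eq:boundary}
    \partial(q\wedge p\wedge\ell)\ =\ p\wedge\ell-q\wedge\ell+q\wedge p\wedge\partial\ell\enspace.
  \end{equation}
  We evaluate the last summand ridge by ridge.  Let $R=F\setminus\{b\}$ with $F\in I$, and write
  $[F]=b\wedge\rho$.  The contribution of $F$ at $R$ is $q\wedge p\wedge\rho$.  Since $q\wedge b\wedge\rho$ is
  positively oriented, this contribution is $[R\cup\{p,q\}]$ if $p$ is on the side of $F$, and it is
  $-[R\cup\{p,q\}]$ if $p$ is strictly on the other side.

  If $R$ lies in two members of $I$, the two signed monomials $\rho$ are opposite, and the contributions
  cancel.  If $R$ is an inner ridge in exactly one member of $I$, we obtain $[R\cup\{p,q\}]$, because $I$ is
  closed.  For an outer ridge $R$ of $F\in I$ there are three cases.  If $p$ is on the side of $F$, we again
  obtain $[R\cup\{p,q\}]$.  If $p$ is strictly on the other side, the contribution is the negative of a
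  summand of $c(\triangle_\emptyset)$.  If $p\in H_R$, then $H_R$ supports $A$, and the contribution is
  peripheral.

  Comparing this and~\eqref{eq:boundary} with Construction~\ref{cons:lift} shows that
  \[
    c(\triangle_I)\ =\ c(\triangle_\emptyset)+\partial(q\wedge p\wedge\ell)-y
  \]
  for a peripheral chain $y$.  Therefore $\partial c(\triangle_I)=\partial c(\triangle_\emptyset)-\partial y$ is
  peripheral.  By construction $\varphi(c(\triangle_I))=c(\triangle')$, so the degree is one by
  Lemma~\ref{lem:degree}.  Now Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Every triangulation comes from a closed set}
\begin{proposition}\label{prop:necessary}
  Let $\triangle\in\Tri(A)$ with $\varphi(\triangle)=\triangle'$.  Then
  $I=\{F\subseteq B\mid F\cup\{p\}\in\triangle\}$ is a closed set of $G(\triangle')$, and
  $\triangle=\triangle_I$.
\end{proposition}
\begin{proof}
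  The equation $\varphi(c(\triangle))=c(\triangle')$ says that $\triangle$ and $\triangle'$ have the same
  $d$-simplices inside $B$, that $I\subseteq L$, and that $F\cup\{q\}$ lies in $\triangle$ if and only if
  $F\in L\setminus I$.

  Let $F=R\cup\{b\}\in I$ and $F'=R\cup\{b'\}\in L\setminus I$.  The points $b$ and $b'$ lie on opposite sides
  of $H_R$, and by~\eqref{eq:inseparable} also on opposite sides of $\aff(R\cup\{p\})$.  So $R\cup\{p\}$ is an
  interior facet of $F\cup\{p\}$, and $\triangle$ has a simplex $R\cup\{p,x\}$ with
  $\chi(x,p,R)=-\chi(b,p,R)$.  If $x$ were in $B$, then $R\cup\{x\}$ would be a second member of $I$
  containing $R$, which does not exist.  Hence $x=q$, and
  \[
    \chi(p,q,R)\ =\ -\chi(q,p,R)\ =\ \chi(b,p,R)\ =\ \chi(b,q,R)\enspace.
  \]
  Thus $p$ lies on the side of $F$, and there is no arc $F\to F'$.  So $I$ is closed.

  By Proposition~\ref{prop:sufficient} we now have two triangulations, $\triangle$ and $\triangle_I$, which can
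  differ only in simplices containing both $p$ and $q$.  Write $c(\triangle)-c(\triangle_I)=q\wedge p\wedge z$
  with a chain $z$ on $B$.  The boundary $p\wedge z-q\wedge z+q\wedge p\wedge\partial z$ is peripheral.  Suppose
  that $z$ has a monomial $R$.  Then $R\cup\{p,q\}$ is a $d$-simplex, and both $R\cup\{p\}$ and $R\cup\{q\}$
  span supporting hyperplanes of $A$.  Since $A'$ spans, there is a point $b\in B$ with $\chi(b,q,R)\ne0$.  It
  follows that
  \[
    \chi(p,q,R)\ =\ \chi(b,q,R)\ =\ \chi(b,p,R)\ =\ \chi(q,p,R)\enspace,
  \]
  which is impossible for a nonzero sign.  So $z=0$.
\end{proof}

The two propositions combine to the following classification.

\begin{theorem}\label{thm:fiber}
  Let $p$ and $q$ be inseparable in $A$.  Construction~\ref{cons:lift} is a bijection from the pairs
  $(\triangle',I)$, where $\triangle'$ is a triangulation of $A\setminus\{p\}$ and $I$ is a closed set of
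  $G(\triangle')$, to the triangulations of $A$.  In particular, the sliding map is surjective. \qed
\end{theorem}

\begin{example}
  Let $A'=\{0,\pm e_1,\pm e_2\}\subset\RR^2$, $q=e_1$ and $p=2e_1$.  There are three triangulations of $A'$.
  For the one with the edge $[-e_2,e_2]$ the stabbing digraph is a single node.  For the other two it is a
  directed cycle of length two, since the only inner ridge spans the first axis with $q$.  Each of these
  digraphs has two closed sets.  This recovers the six triangulations of the free sum
  $\{-1,0,1,2\}\oplus\{-1,0,1\}$ drawn in~\cite{AJP}.
\end{example}

\section{Dismantlable configurations have no dead ends}\label{sec:listing}

\begin{definition}[reduction]\label{def:reduction}
  A \emph{reduction step} for a configuration $A$ of positive dimension is one of the following.
  \begin{enumerate}
  \item If $p$ and $q$ are inseparable, delete $p$.
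  \item If $p\notin\aff(A\setminus\{p\})$, delete $p$.
  \item If a hyperplane $H$ contains $A\setminus\{p,q\}$ and strictly separates $p$ from $q$, replace $p$ and
    $q$ by the point $o$ in which the segment $[p,q]$ meets $H$.
  \end{enumerate}
  We say that $A$ \emph{reduces to} $A_0$ if a sequence of such steps leads from $A$ to $A_0$, and that $A$ is
  \emph{dismantlable} if it reduces to a configuration of dimension zero.
\end{definition}

In the second case $A$ is a pyramid, and in the third case it is a one-point suspension.  Both constructions
induce bijections on triangulations \cite[Section~4.2]{DRS}.  For a pyramid, $p$ is added to each simplex.  For a
suspension, a simplex $\sigma$ with $o\notin\sigma$ becomes the two simplices $\sigma\cup\{p\}$ and
$\sigma\cup\{q\}$, while in the remaining simplices $o$ is replaced by both $p$ and~$q$.

\begin{theorem}\label{thm:list}
  Let a rational point configuration $A$ be given together with a reduction to $A_0$, and let $s$ be the
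  largest number of maximal simplices in a triangulation of $A$.  Any algorithm which lists $\Tri(A_0)$ yields
  one which lists $\Tri(A)$, each triangulation exactly once, such that the delay and the space increase by at
  most a polynomial in $s$ and the input size.  In particular, if $A_0$ has dimension zero, then $\Tri(A)$ is
  listed with delay and space polynomial in $s$ and the input size.
\end{theorem}
\begin{proof}
  Let $A=A_m,A_{m-1},\dots,A_0$ be the reduction.  Each step lowers the number of points, so $m<|A|$.  By
  Theorem~\ref{thm:fiber} and the preceding remarks each step gives a surjection
  $\Tri(A_i)\to\Tri(A_{i-1})$.  None of these maps increases the number of simplices.  Hence every
  triangulation of every $A_i$ has at most $s$ simplices.

  In steps of the second and third kind the signs $\chi$ of the new configuration are, up to a global sign, the
  signs $\chi(p,\dots)$ of the old one, with $q$ standing for $o$.  So every sign we need is the sign of a
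  determinant of input points, and it can be computed in polynomial time.

  The fibers for these two kinds of steps are explicit singletons.  For a step of the first kind we construct
  the stabbing digraph, which has at most $s$ nodes, list its closed sets by Lemma~\ref{lem:closed}, and apply
  Construction~\ref{cons:lift}.  Lemma~\ref{lem:tower} gives the first claim.  In dimension zero the
  triangulations are the single labels.
\end{proof}

The degree of the polynomial does not depend on the dimension.  Some dependence on $s$ is unavoidable, as the
triangulations have to be written down.  Since $s$ is at most the size of the output, the total time for a
dismantlable configuration is polynomial in the combined size of input and output.  In fixed dimension
$s\le|A|^{d+1}$, and so the delay is polynomial in the input size alone.

\section{Extensions of oriented matroids}\label{sec:om}

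\subsection{Localizations are closed sets}
Let $\cM$ be an oriented matroid of rank $r$, given by the list of its cocircuits; we follow the terminology
of~\cite{BLSWZ}.  The single element extensions of $\cM$ of the same rank correspond bijectively to certain maps
$\sigma$ from the cocircuits to $\{+,0,-\}$, the \emph{localizations}.  We write $\Loc(\cM)$ for their set.  The
cocircuits of the extension can be computed from $\sigma$ in polynomial time
\cite[Proposition~7.1.4]{BLSWZ}.  The only other extension adds a coloop.

A \emph{coline} is a flat of rank $r-2$.  The cocircuits which vanish on a coline form a centrally symmetric
cycle.  By a theorem of Las Vergnas \cite[Theorem~7.1.8]{BLSWZ}, a map with $\sigma(-Y)=-\sigma(Y)$ for all $Y$
is a localization if and only if, along each of these cycles, its values read
\begin{equation}\label{eq:patterns}
  0\cdots0\,,\qquad 0\,{+}\cdots{+}\,0\,{-}\cdots{-}\qquad\text{or}\qquad {+}\cdots{+}\,{-}\cdots{-}
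\end{equation}
up to rotation.  The cycles can be found in polynomial time.  Indeed, the colines are the maximal sets among the
intersections of two distinct zero sets of cocircuits, and two distinct cocircuits $Y,Z$ are adjacent if and
only if they are the only cocircuits which conform to $Y\circ Z$.

Let $e$ be an element which is not a loop.  The cocircuits with $Y_e=0$ are the cocircuits of the contraction
$\cM/e$, and the colines which contain $e$ give its colines.  So there is a restriction map
$\Loc(\cM)\to\Loc(\cM/e)$.  Fix $\sigma_0\in\Loc(\cM/e)$, and let $V$ be the set of cocircuits with $Y_e=+$.  For
a coline which does not contain $e$, one half of its cycle is a path
\begin{equation}\label{eq:path}
  -Z,\ Y_1,\ \dots,\ Y_k,\ Z\qquad\text{with $Z_e=0$ and $Y_1,\dots,Y_k\in V$}\enspace.
\end{equation}
We choose its direction such that $\sigma_0(Z)\ne-$.

\begin{construction}
  The digraph $G(\sigma_0)$ has two nodes $Y^{\ge}$ and $Y^{>}$ and the arc $Y^{>}\to Y^{\ge}$ for each $Y\in V$.
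  Each path~\eqref{eq:path} contributes further arcs for $1\le i<k$.  If $\sigma_0(Z)=+$, these are
  $Y_i^{\ge}\to Y_{i+1}^{>}$.  If $\sigma_0(Z)=0$, these are $Y_i^{\ge}\leftrightarrow Y_{i+1}^{\ge}$ and
  $Y_i^{>}\leftrightarrow Y_{i+1}^{>}$.
\end{construction}

\begin{proposition}[cf.~\cite{SZ}]\label{prop:localization}
  The localizations of $\cM$ which restrict to $\sigma_0$ correspond bijectively to the closed sets of
  $G(\sigma_0)$.  In particular, there is at least one.
\end{proposition}
\begin{proof}
  An antisymmetric map $\sigma$ which extends $\sigma_0$ is the same as an arbitrary choice of signs on $V$.
  Encode it as
  \[
    I\ =\ \{Y^{\ge}\mid\sigma(Y)\ne-\}\ \cup\ \{Y^{>}\mid\sigma(Y)=+\}\enspace.
  \]
  The sets arising in this way are those which no arc $Y^{>}\to Y^{\ge}$ leaves.  The colines containing $e$
  satisfy~\eqref{eq:patterns} since $\sigma_0$ is a localization.  Consider any other coline, with its
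  path~\eqref{eq:path}.  If $\sigma_0(Z)=0$, then \eqref{eq:patterns} says that $\sigma$ is constant on
  $Y_1,\dots,Y_k$.  If $\sigma_0(Z)=+$, it says that the path shows minus signs, then at most one zero, and then
  plus signs.  Equivalently, $\sigma(Y_i)\ne-$ implies $\sigma(Y_{i+1})=+$.  In both cases the condition is that
  no arc contributed by this path leaves~$I$.
\end{proof}

\begin{theorem}\label{thm:extensions}
  The single element extensions of an oriented matroid can be listed with delay and space polynomial in the
  size of its list of cocircuits.  The same holds for the extensions in general position, that is, for the
  localizations without zeros.
\end{theorem}
\begin{proof}
  Contract the elements of a basis one at a time.  This gives oriented matroids $\cM=\cM_r,\dots,\cM_0$, none
  with more cocircuits than $\cM$, and $\Loc(\cM_0)$ consists of the empty map.  By
  Proposition~\ref{prop:localization} and Lemma~\ref{lem:closed} the restriction maps form a tower as in
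  Lemma~\ref{lem:tower}.  To exclude zeros, add the arcs $Y^{\ge}\to Y^{>}$ at each level.  The fibers remain
  nonempty, because the empty set is always closed.
\end{proof}

\subsection{All oriented matroids}
\begin{corollary}
  The oriented matroids of rank $r\ge1$ on $\{1,\dots,n\}$ can be listed with delay and space polynomial in $n$
  and $\binom n{r-1}$.  The same holds for the uniform ones.
\end{corollary}
\begin{proof}
  Let $X_k$ consist of the oriented matroids on $\{1,\dots,k\}$ whose rank lies between $r-(n-k)$ and $r$.
  Deleting the last element maps $X_{k+1}$ onto $X_k$.  Depending on the rank, a fiber consists of the extension
  by a coloop, of all extensions of the same rank, or of both.  No oriented matroid in this tower has more than
  $2\binom n{r-1}$ cocircuits.  Apply Theorem~\ref{thm:extensions} and Lemma~\ref{lem:tower}.  In the uniform
  case start with $r$ coloops and use extensions in general position.
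\end{proof}

Catalogs such as the one in~\cite{FF} record oriented matroids up to \emph{isomorphism}, that is, up to
relabeling and reorientation.  We allow loops and parallel elements.

\begin{corollary}\label{cor:classes}
  Fix $r\ge2$, and let $c_n$ be the number of isomorphism classes of oriented matroids of rank $r$ on $n$
  elements.  One representative of each class can be computed in total time $n^{O(1)}c_n$.
\end{corollary}
\begin{proof}
  We first describe a canonical form.  The nonzero covectors of an oriented matroid of rank $r$ on $k$ elements
  form the face poset of a regular cell decomposition of the $(r-1)$-sphere \cite[Chapter~4]{BLSWZ}.  A maximal
  chain in this poset is determined by a maximal chain of flats and $r$ signs, so there are at most $(2k)^r$ of
  them.  For each maximal chain and each position exactly one other chain differs from it in that position only,
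  and these exchanges connect all maximal chains.  Hence an automorphism of the poset is determined by the image
  of one chain.  In particular, the automorphisms of the oriented matroid induce at most $(2k)^r$ permutations of
  its cocircuits.

  Starting from one chain, number all chains by breadth first search, trying the positions in increasing order.
  For each chain record the numbers of its $r$ neighbors and the sizes of the zero sets of its covectors.  The
  \emph{code} is the lexicographically smallest record over all starting chains.  It is an isomorphism invariant
  which is computable in polynomial time.  Conversely, equal codes give an isomorphism of the face posets, and
  thus of the tope graphs.  Such an isomorphism is induced by an isomorphism of the simplifications
  \cite[Section~4.2]{BLSWZ}.  The sizes of the zero sets show that the numbers of loops and the sizes of
  corresponding parallel classes agree.  So the code determines the class.

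  There is one class for $k=r$.  For $k>r$ some element is not a coloop, so each class on $k$ elements contains
  an extension of one of the representatives of rank $r$ on $k-1$ elements.  We list all these extensions by
  Theorem~\ref{thm:extensions} and keep one for each code, using a trie.  Each class occurs at most
  $2k(2k)^r$ times in this list.  Indeed, there are $k$ choices for the element which plays the role of the new
  one.  This choice determines the representative which is extended, and it determines the localization up to
  an automorphism and a global sign.  So level $k$ takes time $k^{O(1)}c_k$.  Adding a loop shows that
  $c_{k-1}\le c_k$, and the claim follows by summing over $k\le n$.
\end{proof}

Unlike the previous algorithms, this one stores its output.

\section{Application: zonotopes and free sums}\label{sec:applications}
\noindent
If a point lies on no hyperplane spanned by the others, then it is inseparable from any new point close enough
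to it.  So splitting such points, in arbitrary directions, preserves dismantlability.  Cyclic polytopes are
dismantlable, too: until only a simplex is left, the last two points on the moment curve are inseparable.  We
now turn to two families which are far from general position.

\subsection{Zonotopes}
The \emph{Cayley embedding} of configurations $C_1,\dots,C_n$ in $\RR^d$ is the union of the sets
$C_i\times\{e_i\}$ in $\RR^d\times\RR^n$.  By the Cayley trick~\cite{HRS} its triangulations correspond, cell by
cell, to the fine mixed subdivisions of the Minkowski sum $C_1+\dots+C_n$.

\begin{proposition}\label{prop:cayley}
  If $n\ge2$ and $C_n$ is collinear, then the Cayley embedding of $C_1,\dots,C_n$ reduces to the one of
  $C_1,\dots,C_{n-1}$.
\end{proposition}
\begin{proof}
  Two copies of a point are inseparable, so we may assume that the points of $C_n$ are distinct.  Let $p$ and $q$
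  be consecutive on their line.  If the points other than $p$ do not span the affine hull of the embedding, we
  delete $p$ by a step of the second kind.  Otherwise we claim that $p$ and $q$ are inseparable.  Let $H$ be a
  hyperplane spanned by a set $F$ of further points.  If $F$ has no point from $C_n$, then $H$ is given by the
  vanishing of the last coordinate, and this coordinate is one at both $p$ and $q$.  If $F$ has a point from
  $C_n$, then $H$ either contains the whole line or meets it in that point only, which lies outside $[p,q]$.  This
  proves~\eqref{eq:inseparable}.  The last remaining point of $C_n$ is removed by a step of the second kind.
\end{proof}

\begin{corollary}\label{cor:zonotope}
  The fine zonotopal tilings of the zonotope generated by rational vectors $v_1,\dots,v_n$ can be listed with
  delay and space polynomial in the input size and the number of bases among $v_1,\dots,v_n$.  In particular, in
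  each fixed dimension the delay is polynomial in the input size.
\end{corollary}
\begin{proof}
  The tilings are the fine mixed subdivisions for $C_i=\{0,v_i\}$; the Cayley embedding is a Lawrence polytope.
  Proposition~\ref{prop:cayley} reduces it to $C_1$, which is dismantlable, and its proof finds the reduction in
  polynomial time.  Each tiling has exactly one tile for each basis.  Now apply Theorem~\ref{thm:list}.
\end{proof}

This includes the zonotopes of~\cite{Liu}, for which a search along flips misses some tilings.

\subsection{Free sums}
For configurations $P\subset\RR^d$ and $Q\subset\RR^e$ of full dimension, each with a distinguished point at
the origin, the \emph{free sum} $P\oplus Q$ is the union of $P\times\{0\}$ and $\{0\}\times Q$, with the two
distinguished points identified.

\begin{proposition}\label{prop:sum}
  Suppose that $P$ reduces to dimension zero by steps in which the distinguished point is neither $p$ nor $q$.
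  Then $P\oplus Q$ reduces to $Q$, for every $Q$ of positive dimension.
\end{proposition}
\begin{proof}
  We show that each step for $P$ is also a step for $P\oplus Q$.  For the second and third kind the relevant
  hyperplane of $\RR^d$ contains the origin, and we take its product with $\RR^e$.

  Let $p$ and $q$ be inseparable in $P$.  In homogeneous coordinates, $P$ and $Q$ span linear spaces $U$ and $U'$
  of dimensions $d+1$ and $e+1$.  Let $H$ be a hyperplane spanned by points of $P\oplus Q$ other than $p$ and $q$.
  If $U\subseteq H$, then $H$ contains both points.  Otherwise write $H=U_0+U_0'$, where $U_0$ is spanned by the
  points of $P\setminus\{p,q\}$ in $H$, and $U_0'$ by the points of $Q$ in $H$.  If $H$ contains the distinguished
  point, then $U_0\cap U_0'$ is nonzero.  If not, then $\dim U_0'\le e$.  In both cases
  $d+e=\dim H\le\dim U_0+e$.  So $H\cap U=U_0$ is a hyperplane of $U$ spanned by points of $P\setminus\{p,q\}$,
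  and \eqref{eq:inseparable} for $P$ gives \eqref{eq:inseparable} for $P\oplus Q$.  The spanning condition is
  inherited from $P$ as well.

  In the end we are left with $Q$ and some copies of its origin, which are deleted by steps of the first kind.
\end{proof}

The hypothesis holds for any set $P$ of distinct points on a line: slide together the points on each side of the
origin, and finish with a step of the second or third kind.  It also holds for a simplex with the origin in its
interior, by steps of the third kind.  By Theorem~\ref{thm:list}, adding any number of such summands to an
arbitrary configuration $Q$ increases the delay only by a polynomial in $s$ and the input size.  No
triangulation is produced twice.

\section{For further research}\label{sec:further}

\subsection{Arbitrary configurations}
It remains open whether the triangulations of every point configuration can be listed in output-polynomial
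time, even in dimension three.  Our method needs each triangulation of $A$ to induce a triangulation of a smaller
configuration.  Without an inseparable pair we have no such map, as the simplices which avoid a point $p$ need
not extend to a triangulation of $A\setminus\{p\}$.  In particular, our results do not cover the sum of del Pezzo
polytopes studied in~\cite{AJP}.

\subsection{Triangles as summands}
The next case to look at is a Cayley embedding with a triangle as a summand.  Deleting all three of its points
is a restriction to a face, and so there is still a natural map to a smaller configuration.  However, the
simplices of that face must now be distributed among three apices, and we do not know how to describe the
admissible distributions by closed sets.  Can they be listed with polynomial delay?  A positive answer for
simplices of any dimension would cover the products of two simplices.

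\end{document}
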